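\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\title{A short proof of the rank theorem for divide and color operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Forsstr\"om and Steif determined the range and the nullity of the linear operator which sends the law of a random partition of $n$ points to the law of the associated \emph{divide and color (DC) model}. We give a short and elementary proof of their theorem. The point is that, for $p\notin\{0,1/2,1\}$, partitions into one, two and three blocks already force a set function orthogonal to the range to be additive, up to a constant. It follows in addition that formal solutions never need more than three blocks. We also recover the case $p=1/2$ and the permutation-invariant version.

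\medskip\noindent
MSC 2010 \emph{subject classifications.} Primary 60G99
\end{abstract}

\section{Introduction, notation and statement of results}\label{s:intro}

Cutting a set into random pieces and tossing one coin for each piece produces a family of dependent binary variables. Steif and Tykesson~\cite{ST} began the general study of this construction, which covers H\"aggstr\"om's model~\cite{H} as well as the Ising and fuzzy Potts models without external field.

Throughout, $n\geq 1$, $[n]\coloneqq\{1,\ldots,n\}$ and $\B_n$ is the set of partitions of $[n]$. We identify a string in $\{0,1\}^n$ with the set $S\subseteq[n]$ on which it equals $1$, and we write $S^c\coloneqq[n]\setminus S$.

\begin{definition}
Fix $p\in[0,1]$. Given $\sigma\in\B_n$, color its blocks independently, each receiving the color $1$ with probability $p$ and the color $0$ otherwise. Let $X_\sigma\subseteq[n]$ be the union of the blocks of color $1$. A \emph{divide and color (DC) model} with parameter $p$ is a mixture of the laws of the random sets $X_\sigma$, $\sigma\in\B_n$.
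\end{definition}

Allowing arbitrary real weights in the mixture gives the linear operator
\[
A_{n,p}\colon\R^{\B_n}\to\R^{\{0,1\}^n},\qquad
(A_{n,p}q)(S)\coloneqq\sum_{\sigma\in\B_n}q_\sigma\,\mathbb{P}(X_\sigma=S).
\]
In other words, the column of $A_{n,p}$ indexed by $\sigma$ is the law of $X_\sigma$. A vector $q$ with $A_{n,p}q=\nu$ is called a \emph{formal solution} for $\nu$. The range of $A_{n,p}$ tells us when formal solutions exist, and the kernel tells us how far they are from being unique.

Small values of $n$ were treated in~\cite{ST}, where the special role of $p=1/2$ is already visible. The answer for all $n$ is due to Forsstr\"om and Steif~\cite[Theorems~1.2 and~1.4]{FS} and consists of the next two theorems. The second one is their main result.

\begin{theorem}\label{thm:half}
A vector $\nu$ belongs to the range of $A_{n,1/2}$ if and only if
\begin{equation}\label{eq:symmetric}
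\nu(S)=\nu(S^c)\quad\text{for all }S\subseteq[n].
\end{equation}
The rank of $A_{n,1/2}$ is $2^{n-1}$ and its nullity is $|\B_n|-2^{n-1}$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $p\notin\{0,1/2,1\}$. A vector $\nu$ belongs to the range of $A_{n,p}$ if and only if
\begin{equation}\label{eq:marginals}
p\sum_{S\colon i\notin S}\nu(S)=(1-p)\sum_{S\colon i\in S}\nu(S)\quad\text{for all }i\in[n].
\end{equation}
The rank of $A_{n,p}$ is $2^n-n$ and its nullity is $|\B_n|-(2^n-n)$. In particular, every probability vector on $\{0,1\}^n$ with Bernoulli$(p)$ marginals has a formal solution.
\end{theorem}

\begin{remark}\label{rem:three}
Our proof gives more: every $\nu$ satisfying~\eqref{eq:marginals} has a formal solution supported on partitions with \emph{at most three blocks}. We have not seen this stated before.
\end{remark}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{FS}; the later paper~\cite{F} quotes the result. That proof rewrites the equation $A_{n,p}q=\nu$ by inclusion-exclusion and keeps the partitions with at most one nonsingleton block. It then multiplies by an auxiliary $2^n\times2^n$ matrix and evaluates the resulting alternating sums over subsets. This exhibits a triangular submatrix with the nonzero diagonal entries $p(1-p)^k+(1-p)(-p)^k$, where $0\le k\le n$ and $k\neq1$. A separate argument gives the matching upper bound on the rank.

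We use different partitions and need no change of basis. We ask which functions $f$ have mean zero under every DC model, and we compute $\E f(X_\sigma)$ when $\sigma$ has one, two or three blocks. Whatever the value of $n$, these three expectations have two, four and eight terms, and they are the whole calculation.

Several ingredients have precedents. Two-block partitions are used in~\cite{FS} to prove Theorem~\ref{thm:half}. The factor $p(1-p)(1-2p)$, on which our argument turns, appears up to sign in the proof that the case $n=3$ is injective~\cite[Theorem~2.1(C)]{ST}. Finally, obtaining additivity by comparing a decomposition into three parts with one into two parts is a familiar device, used for example in Gleason-type theorems~\cite{CFMR}. Our proofs do not rely on any result from these papers.

All proofs are in Section~\ref{s:range}. Theorems~\ref{thm:half} and~\ref{thm:main} are proved, independently of each other, in Subsections~\ref{ss:half} and~\ref{ss:main}. The permutation-invariant version, Theorem~\ref{thm:inv}, is stated and deduced in Subsection~\ref{ss:inv}. We do not revisit the results of~\cite{FS} on the limits $p\to0$ and $p\to1/2$.

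\section{Ranges and kernels of the operators}\label{s:range}

We regard elements of $\R^{\{0,1\}^n}$ as functions on the subsets of $[n]$, with the inner product $\langle f,\nu\rangle\coloneqq\sum_S f(S)\nu(S)$. Let $W$ be the range of $A_{n,p}$, and let $W_k\subseteq W$ be the span of the columns indexed by partitions with at most $k$ blocks. The inner product of $f$ with the column indexed by $\sigma$ is $\E f(X_\sigma)$. Hence $f\in W^\perp$ means that $\E f(X_\sigma)=0$ for all $\sigma$, and $f\in W_k^\perp$ means that this holds for all $\sigma$ with at most $k$ blocks.

When listing the blocks of a partition, we allow some of them to be empty. This is harmless, since the color of an empty block does not affect $X_\sigma$.

\subsection{The case $p=1/2$}\label{ss:half}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $H$ be the space of functions satisfying $f(S^c)=-f(S)$ for all $S$. It has dimension $2^{n-1}$, and $H^\perp$ is the space defined by~\eqref{eq:symmetric}. Since $X_\sigma$ and its complement have the same law, $H\subseteq W^\perp$. Conversely, if $f\in W^\perp$, then the partitions $\{[n]\}$ and $\{S,S^c\}$ give
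\[
f(\emptyset)+f([n])=0\qquad\text{and}\qquad f(\emptyset)+f([n])+f(S)+f(S^c)=0,
\]
so $f\in H$. Thus $W=H^\perp$, and the rank and nullity follow.
\end{proof}

\subsection{The case $p\neq1/2$}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:three}]
For $i\in[n]$, define
\[
g_i(S)\coloneqq I(i\in S)-p,
\]
and let $G$ be the span of $g_1,\ldots,g_n$. Condition~\eqref{eq:marginals} says exactly that $\nu\in G^\perp$.

\begin{step}\label{step:one}
$\dim G=n$ and $G\subseteq W^\perp$.
\end{step}

\begin{proof}[Proof of Step~\ref{step:one}]
The coefficients of $g=\sum_i c_ig_i$ are determined by $c_i=g(\{i\})-g(\emptyset)$, so the $g_i$ are linearly independent. Also, $\E g_i(X_\sigma)=\mathbb{P}(i\in X_\sigma)-p=0$ for every $\sigma$.
\end{proof}

\begin{step}\label{step:two}
$W_3^\perp\subseteq G$.
\end{step}

\begin{proof}[Proof of Step~\ref{step:two}]
Let $f\in W_3^\perp$. Since $g_1\in G\subseteq W_3^\perp$ and $g_1(\emptyset)=-p\neq0$, we may subtract a multiple of $g_1$ and assume that $f(\emptyset)=0$.

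The one-block partition gives $pf([n])=0$, so $f([n])=0$. From now on, the colorings in which all blocks get the same color contribute nothing.

The partition $\{S,S^c\}$ gives $p(1-p)\bigl(f(S)+f(S^c)\bigr)=0$, so
\begin{equation}\label{eq:odd}
f(S^c)=-f(S)\quad\text{for all }S\subseteq[n].
\end{equation}

Now let $S$ and $T$ be disjoint and put $U\coloneqq(S\cup T)^c$. The partition $\{S,T,U\}$ gives
\begin{align*}
0&=p(1-p)^2\bigl(f(S)+f(T)+f(U)\bigr)+p^2(1-p)\bigl(f(S^c)+f(T^c)+f(U^c)\bigr)\\
&=p(1-p)(1-2p)\bigl(f(S)+f(T)+f(U)\bigr),
\end{align*}
where the second equality uses~\eqref{eq:odd}. As $p\notin\{0,1/2,1\}$, we obtain
\[
f(S)+f(T)=-f(U)=f(S\cup T).
\]
Thus $f$ is additive, that is, $f(S)=\sum_{i\in S}c_i$ with $c_i\coloneqq f(\{i\})$. Since $\sum_{i}c_i=f([n])=0$, this says that $f=\sum_i c_ig_i\in G$.
\end{proof}

The two steps give $G\subseteq W^\perp\subseteq W_3^\perp\subseteq G$. Therefore $W=W_3=G^\perp$, and this space has dimension $2^n-n$. The nullity follows from the rank-nullity theorem. Finally, for a probability vector with Bernoulli$(p)$ marginals, both sides of~\eqref{eq:marginals} equal $p(1-p)$.
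\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item For $n\geq3$, the number three in Remark~\ref{rem:three} is optimal. There are only $2^{n-1}$ partitions with at most two blocks, and $2^{n-1}<2^n-n$.

\item The proof shows why the rank drops at $p=1/2$. At that value the three-block equation is a consequence of the one- and two-block equations, so the argument stops at~\eqref{eq:odd}.

\item Step~\ref{step:two} can be turned into a formula for a formal solution. Let $e(\cdot)$ denote the basis vector of $\R^{\B_n}$ for the partition with the listed blocks, let $\delta_S$ be the point mass at $S$, and put $\kappa\coloneqq p(1-p)(1-2p)$. For $S$, $T$ and $U$ as above, define
\[
w(S,T)\coloneqq e(S,T,U)-p\,e(S,S^c)-p\,e(T,T^c)-(1-p)\,e(U,U^c)+p\,e([n]).
\]
Collecting the coefficients of the eight unions of $S$, $T$ and $U$ gives
\[
A_{n,p}\,w(S,T)=\kappa\,(\delta_S+\delta_T-\delta_{S\cup T}-\delta_\emptyset).
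\]
With $[0]\coloneqq\emptyset$ and $v(S)\coloneqq\kappa^{-1}\sum_{i\in S}w(S\cap[i-1],\{i\})$, telescoping yields
\[
A_{n,p}\,v(S)=\delta_\emptyset-\delta_S+\sum_{i\in S}(\delta_{\{i\}}-\delta_\emptyset).
\]
Now let $\nu$ satisfy~\eqref{eq:marginals} and have total mass $m$, and put $\lambda\coloneqq\nu-mA_{n,p}\,e([n])$. Then $\sum_S\lambda(S)=0$ and $\sum_{S\colon i\in S}\lambda(S)=0$ for each $i$. Hence $A_{n,p}\sum_S\lambda(S)v(S)=-\lambda$, and so
\[
q\coloneqq m\,e([n])-\sum_{S\subseteq[n]}\lambda(S)\,v(S)
\]
is a formal solution for $\nu$ using at most three blocks.
\end{enumerate}
\end{remark}

\subsection{The permutation-invariant case}\label{ss:inv}

Permutations of $[n]$ act on partitions and on subsets. Let $A^{\mathrm{Inv}}_{n,p}$ be the restriction of $A_{n,p}$ to the invariant vectors in $\R^{\B_n}$. The orbits in $\B_n$ correspond to the elements of the set $P_n$ of partitions of the integer $n$, so the domain of $A^{\mathrm{Inv}}_{n,p}$ has dimension $|P_n|$. We identify an invariant $\nu\in\R^{\{0,1\}^n}$ with $(\nu_0,\ldots,\nu_n)\in\R^{n+1}$, where $\nu_k\coloneqq\sum_{|S|=k}\nu(S)$.

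The following result is from~\cite[Section~2.3]{FS}, where equation~\eqref{eq:inv} appears solved for $\nu_n$. We deduce it by averaging, as is done there.

\begin{theorem}\label{thm:inv}\leavevmode
\begin{enumerate}[(i)]
\item If $p\notin\{0,1/2,1\}$, then the range of $A^{\mathrm{Inv}}_{n,p}$ is the hyperplane
\begin{equation}\label{eq:inv}
\sum_{k=0}^n\Bigl(\frac kn-p\Bigr)\nu_k=0.
\end{equation}
The rank is $n$ and the nullity is $|P_n|-n$.
\item The range of $A^{\mathrm{Inv}}_{n,1/2}$ consists of the vectors with $\nu_k=\nu_{n-k}$ for all $k$. The rank is $\lfloor n/2\rfloor+1$ and the nullity is $|P_n|-\lfloor n/2\rfloor-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $A_{n,p}$ commutes with permutations. It therefore maps invariant vectors to invariant vectors, and averaging a formal solution for an invariant $\nu$ over all permutations gives an invariant formal solution. So the range of $A^{\mathrm{Inv}}_{n,p}$ is the set of invariant vectors in $W$.

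For invariant $\nu$ we have $\sum_{S\colon i\in S}\nu(S)=\sum_k(k/n)\nu_k$ for every $i$. Hence each of the $n$ conditions in~\eqref{eq:marginals} becomes the single nontrivial equation~\eqref{eq:inv}, which proves (i). Similarly, \eqref{eq:symmetric} becomes $\nu_k=\nu_{n-k}$, which leaves $\lfloor n/2\rfloor+1$ free coordinates and proves (ii).
\end{proof}

\end{document}
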